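\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pperm}{\mathrm{pperm}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Virasoro Correlation Functions with Arbitrary Insertions on Every Compact Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give closed graphical formulas for the Virasoro correlation functions of a vertex operator algebra on any compact Riemann surface, with arbitrary module states inserted at any number of points. The graphs are the partial permutations used by Hurley and Tuite at genus one. The first formula is a finite sum written in terms of periods and Prym periods. We determine exactly when an extended period matrix alone suffices. The second formula is written in the Schottky parameters, with Poincar\'e series that converge absolutely for every Schottky group. The previous general genus formula, due to Tuite and Welby, concerns vacuum descendants only and does not apply to hyperelliptic surfaces of genus at least three.
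\end{abstract}

\section{Introduction}

The Virasoro vector $\omega$ of a Vertex Operator Algebra (VOA) controls how correlation functions depend on the underlying Riemann surface. Inserting $\omega$ once amounts to applying a first order differential operator on moduli space. Inserting it $n$ times leads to a recursion in which the coefficients of these operators are themselves repeatedly differentiated. In this paper we solve that recursion in closed form, on every compact Riemann surface and in the presence of arbitrary further insertions.

Hurley and Tuite \cite{HT} solved it for vacuum descendants at genus zero and one, by sums over derangements and partial permutations respectively. Gilroy and Tuite \cite{GT} treated genus two. Leitner \cite{L} used the same graphs on hyperelliptic curves to separate the singular parts of Virasoro correlation functions from regular remainders. The closest earlier result is that of Tuite and Welby \cite{TW2}. For a simple self-dual VOA of strong CFT-type, they express the genus $g$ Virasoro $n$-point function as a graph sum of derivatives of a normalised partition function with respect to $3g-3$ locally independent entries of the period matrix. This leaves two gaps. Only descendants of the vacuum may be inserted, and no such entries exist at a hyperelliptic surface of genus $g\ge3$. We close both gaps, and we need no simplicity, self-duality or cofiniteness assumption.

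In Section~\ref{sec:corr} we review Schiffer variation and the Virasoro generating functions of a conformal block, and we derive their recursion relation.

In Section~\ref{sec:periods} we show that periods of meromorphic 1-forms on the surface and on one unramified double cover give local coordinates at every point of every moduli space of surfaces with jets (Theorem~\ref{thm:coords}). Our main result, Theorem~\ref{thm:main}, expresses each generating function in these coordinates as a finite sum over partial permutations. Theorem~\ref{thm:single} shows that these sums are the general solution of the Ward identities on a single surface, so that they describe every conformal block. Theorem~\ref{thm:pperm} lists exactly the cases in which the solution can be written as a partial permanent involving only an extended period matrix.

In Section~\ref{sec:schottky} we give a second solution, in which no local coordinates have to be selected. Theorem~\ref{thm:schottky} states that, in the Schottky sewing parameters, the genus $g$ graph weights are sums of rational genus zero weights over the Schottky group. The Appendix proves that these sums converge absolutely for every Schottky group, by means of Haagerup's inequality.

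The induction by insertion of a vertex is taken from \cite{HT}. The variational formulas of Lemma~\ref{lem:rauch} are of classical type \cite{R,F2}, and their use in this induction is due to \cite{GT,TW2}. Extended period matrices appear in \cite{KNTY,AD}. What is added here is the choice of coordinates in which the induction closes for all surfaces and all insertions, together with the sharp criterion and the convergence theorem.

\section{Virasoro Correlation Functions on a Riemann Surface}
\label{sec:corr}

\subsection{Framed surfaces and Schiffer variation}

Let $X$ be a compact Riemann surface of genus $g\ge0$ with canonical divisor $K$ and canonical homology basis $\mathfrak a_j,\mathfrak b_j$. A \emph{frame} at $x\in X$ is a germ of a biholomorphic map $p:(\CC,0)\to(X,x)$. All points below carry frames, and differentials are evaluated in those frames.

Let $B(x,y)$ be the symmetric bidifferential with vanishing $\mathfrak a$-periods whose only pole is on the diagonal, where it has the form $(t-s)^{-2}+{}$holomorphic \cite{F1}. Let $S(x)$ be the value at $t=s=0$ of the holomorphic part in the frame at $x$. Under $p\mapsto p\circ f$ with $f(0)=0$ we have
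\begin{equation}
S\mapsto f'(0)^2S+\tfrac16\{f\},
\label{eq:S}
\end{equation}
where $\{f\}$ is the Schwarzian derivative at $0$.

A \emph{framed surface} $\fX$ consists of $X$ with frames $p_1,\ldots,p_r$ at distinct marked points $y_1,\ldots,y_r$, where $r\ge1$. For $E=\sum e_iy_i$ with $e_i\ge0$, let $\cT_E$ be the local moduli space at $\fX$ of surfaces together with the jets $p_i(t)\bmod t^{e_i}$. Thus $e_i=0$ forgets $y_i$, $e_i=1$ retains the point and $e_i=2$ also retains a tangent vector. Each $\cT_E$ is a germ of a complex manifold and the forgetful maps are submersions. Let $\cR_E$ be the ring of holomorphic functions on $\cT_E$ and let $\cR=\bigcup_E\cR_E$.

Let $x$ be an unmarked point with frame $p$. The \emph{Schiffer variation} $\fX_\epsilon$ is obtained by removing a small disc about $x$ and gluing in a disc with coordinate $s$, identifying $s$ with $p(s+\epsilon/s)$ near the boundary. The rest of the surface, with its frames, is unchanged. Define
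\begin{equation*}
\nabla(x)F=\frac{d}{d\epsilon}F(\fX_\epsilon)\Big|_{\epsilon=0},\qquad F\in\cR.
\end{equation*}
This is a derivation. We use the following standard consequences of Kodaira--Spencer theory and Serre duality, e.g.\ \cite{ADKP}, \cite[Ch.~17]{FBZ}.
\begin{description}
\item[Cotangent space.] For $F\in\cR_E$, $\nabla(x)F$ is a quadratic differential in $x$, and $dF\mapsto\nabla F$ identifies the cotangent space of $\cT_E$ with $H^0(2K+E)$. Hence $F\in\cR$ lies in $\cR_E$ exactly when the poles of $\nabla F$ are bounded by $E$ on all nearby surfaces.
\item[Principal parts.] For $m\ge-1$, the coefficient of $t^{-m-2}$ in $\nabla F$ at $y_i$ is the derivative of $F$ along $p_i(t)\mapsto p_i(t+\epsilon t^{m+1})$.
\end{description}
We may regard $x$ as a further marked point. Then $\nabla(x)F\in\cR_{E+2x}$ and $S(x)\in\cR_{4x}$. We may therefore iterate and define
\begin{equation}
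\cD_n=\Big(\nabla(z_1)+\frac C2S(z_1)\Big)\cdots\Big(\nabla(z_n)+\frac C2S(z_n)\Big),\qquad C\in\CC.
\label{eq:Dn}
\end{equation}

\subsection{Virasoro generating functions}

Let $V=\bigoplus_{n\ge0}V_n$ be a VOA of central charge $C$ and let $M_1,\ldots,M_r$ be $V$-modules. Write $T_i(t)=\sum_mL^{(i)}_mt^{-m-2}$ for the Virasoro field acting on the $i$th factor of $M=M_1\otimes\cdots\otimes M_r$. We say that $v\in M$ has \emph{type} $E$ if $L^{(i)}_mv=0$ for all $i$ and all $m\ge e_i-1$. By lower truncation, every $v$ has type $E$ for all large $E$. The vacuum has type $0$, and a product of primary vectors has type $2\sum y_i$.

Let $\Theta:M\to\CC$ be a conformal block on $\fX$. Propagation of conformal blocks \cite{Z2}, \cite[Ch.~10]{FBZ} defines the correlation function $G_n=G_n(v;z_1,\ldots,z_n)$ with $\omega$ inserted at $z_1,\ldots,z_n$, where $G_0=\Theta(v)$. For $z_k=p_{i_k}(t_k)$ with small $|t_1|>\cdots>|t_n|>0$, it has the expansion
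\begin{equation}
G_n=\Theta\big(T_{i_1}(t_1)\cdots T_{i_n}(t_n)v\big)
\label{eq:gen}
\end{equation}
in the coordinates $t_k$. Thus the $G_n$ generate the correlation functions of all Virasoro descendants of $v$. For $v$ of type $E$ they have the following properties.
\begin{enumerate}[(W1)]
\item $G_n$ is symmetric and meromorphic. Its poles lie on the diagonals and on $z_k=y_i$, and the latter have order at most $e_i$.
\item $G_n-\frac C2S(z_1)G_{n-1}(z_2,\ldots,z_n)$ is a quadratic differential in $z_1$.
\item In any local coordinate, the principal part of $G_n$ at $z_1=z_k$ is
\begin{equation*}
\Big(\frac{1}{z_{1k}}\partial_{z_k}+\frac{2}{z_{1k}^2}\Big)G_{n-1}(z_2,\ldots,z_n)
+\frac{C}{2z_{1k}^4}G_{n-2}(z_2,\ldots,\widehat{z_k},\ldots,z_n),
\end{equation*}
where $z_{1k}=z_1-z_k$ and the hat marks an omitted variable.
\end{enumerate}
These properties and \eqref{eq:gen} are all that we use about conformal blocks. We call any sequence $(G_n)_{n\ge0}$ satisfying (W1)--(W3) a \emph{Ward system of type $E$}.

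Now let the block vary holomorphically with $\fX$, so that $\Theta(v)\in\cR$. The family is \emph{horizontal} if it obeys the one-point Ward identity
\begin{equation}
G_1(v;x)=\Big(\nabla(x)+\frac C2S(x)\Big)\Theta(v)\qquad\text{for all }v\in M.
\label{eq:ward}
\end{equation}
This says that $\Theta$ is parallel for the usual connection on conformal blocks associated with the projective connection $6S$. It implies that $\Theta(v)\in\cR_E$ when $v$ has type $E$.

Examples are the genus zero correlation functions, $\eta(q)^C$ times the genus one trace functions of \cite{Z1}, and $Z_H^{-C}$ times the genus $g$ sewn correlation functions of \cite{TW1}. Here $\eta$ is the Dedekind function and $Z_H$ is the rank one Heisenberg partition function. In each case \eqref{eq:ward} is Zhu recursion for $\omega$. The last two examples presuppose convergence, which is known for $C_2$-cofinite VOAs of CFT-type \cite{Z1,G}.

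\begin{proposition}
\label{prop:rec}
For a horizontal family, $G_n=\cD_n\Theta(v)$.
\end{proposition}

\begin{proof}
We show by induction that
\begin{equation*}
H_n=G_n-\Big(\nabla(z_1)+\frac C2S(z_1)\Big)G_{n-1}(z_2,\ldots,z_n)
\end{equation*}
vanishes. The case $n=1$ is \eqref{eq:ward}. By (W1), (W2) and \eqref{eq:S}, changing the frame at $z_k$ by $f$, for $k\ge2$, replaces $H_n$ by $f'(0)^2H_n+\frac C{12}\{f\}H_{n-1}$. Hence $H_n$ is a quadratic differential in every variable, and it suffices to prove that it vanishes when all $z_k=p_1(t_k)$ lie in the domain of \eqref{eq:gen}.

Its Laurent coefficients in $t_2,\ldots,t_n$ are integrals over circles which are untouched by the Schiffer variation at $z_1$. Extracting them therefore commutes with $\nabla(z_1)$. By \eqref{eq:gen}, each coefficient is the difference of the two sides of \eqref{eq:ward} for a vector $L^{(1)}_{m_2}\cdots L^{(1)}_{m_n}v$, and so is zero.
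\end{proof}

\section{Genus $g$ Virasoro Correlation Functions and Periods}
\label{sec:periods}

\subsection{Differentials and periods}

Represent the homology basis by loops avoiding the marked points. A 1-form on $X$ with poles only at marked points extends uniquely to nearby framed surfaces if its $\mathfrak a$-periods, and its principal parts in the frames, are held constant. We call such a family an \emph{even form}, and we put $B^+=B$.

Let $\widetilde X\to X$ be a connected unramified double cover with involution $\iota$. It deforms with $X$, and frames lift to it. Choose a canonical homology basis on $\widetilde X$ such that $\iota$ preserves the span of the $\mathfrak a$-cycles \cite[Ch.~4]{F1}. Its bidifferential then satisfies $\widetilde B(\iota x,\iota y)=\widetilde B(x,y)$. Hence the Prym bidifferential
\begin{equation*}
B^-(x,y)=\widetilde B(x,y)-\widetilde B(\iota x,y)
\end{equation*}
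is symmetric, and is odd in each variable. An \emph{odd form} is a 1-form on $\widetilde X$ with $\iota^*\phi=-\phi$ and with poles only over the marked points, extended to nearby surfaces in the same way. It remains odd because $\phi+\iota^*\phi$ remains holomorphic with zero $\mathfrak a$-periods. When an odd object is evaluated at a point of $X$, a lift of that point is understood.

\begin{lemma}
\label{lem:rauch}
Let $\phi$ be a form of parity $\pm$. Under Schiffer variation at $x$, its derivative on the unchanged part of the surface is $\phi(x)B^\pm(x,\cdot)$. In particular
\begin{equation}
\begin{gathered}
\nabla(x)\phi(z)=\phi(x)B^\pm(x,z),\qquad \nabla(x)S(z)=B(x,z)^2,\\
\nabla(x)B^\pm(z,z')=B^\pm(z,x)B^\pm(x,z').
\end{gathered}
\label{eq:rauch}
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be even with derivative $\dot\phi$. Then $\dot\phi$ has zero $\mathfrak a$-periods and is regular at the marked points. Substituting $t=s+\epsilon/s$ in the varied form shows that $\dot\phi(s)+(\phi(s)/s)'$ is holomorphic in the disc. Thus $\dot\phi$ has the single principal part $\phi(x)t^{-2}$, and so equals $\phi(x)B(x,\cdot)$.

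If $\phi$ is odd, the variation takes place at both lifts of $x$. The same argument gives $\dot\phi=\phi(x)\widetilde B(x,\cdot)+\phi(\iota x)\widetilde B(\iota x,\cdot)=\phi(x)B^-(x,\cdot)$.

For the remaining formulas, mark $z$ and $z'$ and take $\phi=B^\pm(z,\cdot)$. Note that $S(z)$ is the constant term in the Laurent expansion of $B(z,\cdot)$ at $z$.
\end{proof}

\begin{proposition}
\label{prop:period}
For forms $\phi,\psi$ of equal parity there is a function $\tau(\phi,\psi)\in\cR$, unique up to an additive constant, such that
\begin{equation}
\nabla(x)\tau(\phi,\psi)=\phi(x)\psi(x).
\label{eq:period}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the forms are even. Let $\Lambda$ be one of the following linear functionals on 1-forms:
\begin{enumerate}[(a)]
\item the integral over $\mathfrak b_j$;
\item the coefficient of $t^k$, $k\ge0$, in the frame $p_i$;
\item the finite part of the integral along a path from $y_1$ to $y_i$, $i\neq1$, computed in the frames $p_1$ and $p_i$.
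\end{enumerate}
Then $\psi_\Lambda(x)=\Lambda B(x,\cdot)$ is the normalised differential of the first, second or third kind respectively \cite{F1}. These have constant principal parts and $\mathfrak a$-periods, and they span the even forms.

For $x$ off the path of integration, $\Lambda\phi$ is computed on the unchanged part of the surface. Lemma~\ref{lem:rauch} therefore gives $\nabla(x)\Lambda\phi=\phi(x)\psi_\Lambda(x)$, and we take $\tau(\phi,\psi_\Lambda)=\Lambda\phi$.

For odd forms use the same functionals on $\widetilde X$. The forms $\Lambda B^-(x,\cdot)=\psi_\Lambda-\iota^*\psi_\Lambda$ span the odd forms. Uniqueness holds because $\nabla F=0$ means $dF=0$.
\end{proof}

We call $\tau(\phi,\psi)$ an even or odd \emph{period}. It lies in $\cR_E$ if the polar divisors of $\phi$ and $\psi$, read on $X$, have sum at most $E$. We then call the product $\phi\psi$ \emph{admissible}.

\begin{thm}
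\label{thm:coords}
For every framed surface and every $E$, the space $\cT_E$ has local coordinates $\tau_A=\tau(\phi_A,\psi_A)$ consisting of periods. Even periods suffice for $g\le1$, and one double cover suffices for $g\ge2$.
\end{thm}

\begin{proof}
By \eqref{eq:period} it is enough to show that admissible products span $H^0(2K+E)$.

For $g=0$ this space is zero unless $\deg E\ge4$. In that case write $E=E_1+E_2$ with $E_1,E_2$ effective and $\deg E_1=2$. A non-zero $\phi\in H^0(K+E_1)$ trivialises $K+E_1$, so that $H^0(2K+E)=\phi H^0(K+E_2)$. For $g=1$ the same argument applies with $E_1=0$.

Let $g\ge2$. If $E\neq0$, number the points so that $e_1>0$. We first find a cover with two properties: products of holomorphic forms span $H^0(2K)$, and some holomorphic odd form $\varpi$ is non-zero over $y_1$.

\textbf{Case (A): $X$ is not hyperelliptic.} By M.~Noether's theorem \cite[Ch.~III]{ACGH}, even products span $H^0(2K)$. Take any cover and let $\chi$ be the corresponding divisor class of order two. The holomorphic odd forms make up $H^0(K+\chi)$. If all of them vanished at $y_1$, then Riemann--Roch would give $h^0(\chi+y_1)=1$. Then $\chi+y_1\sim y'$ for some $y'\neq y_1$, so $2y_1\sim2y'$ and $X$ would be hyperelliptic.

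\textbf{Case (B): $X$ is hyperelliptic.} Write $X$ as $w^2=f_1(u)f_2(u)$ with $\deg f_1=4$ and $\deg f_2=2g-2$, where $u(y_1)$ is finite and is not a root of $f_2$. Adjoining $\sqrt{f_1}$ defines a connected unramified double cover. The forms
\begin{equation*}
\varpi=\frac{du}{\sqrt{f_1}},\qquad \frac{u^j\,du}{\sqrt{f_2}}\quad(0\le j\le g-3)
\end{equation*}
are odd and holomorphic, and $\varpi$ vanishes only over the roots of $f_2$. Their products include $u^jdu^2/w$ for $0\le j\le g-3$. Even products give $u^jdu^2/w^2$ for $0\le j\le2g-2$. These $3g-3$ differentials form a basis of $H^0(2K)$.

It remains to span the quotient $H^0(2K+E)/H^0(2K)$, of dimension $\deg E$, when $E\ne0$. Choose a holomorphic even form $\nu$ which vanishes at no marked point. The image of $\nu H^0(K+E)$ in the quotient has dimension $\deg E-1$, and its elements $Q$ satisfy $\sum_i\Res_{y_i}Q/\nu=0$. Let $\psi$ be an odd form whose only poles are simple poles at the two points over $y_1$. Then $\varpi\psi$ is admissible and has exactly one pole, which is simple. It violates the residue condition and so supplies the last dimension.
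\end{proof}

\subsection{Genus $g$ Virasoro graphs}
\label{ssec:graphs}

Fix period coordinates $\tau_A$ on $\cT_E$. Put $\partial_A=\partial/\partial\tau_A$ and $Q_A=\phi_A\psi_A$, and let $B_A=B^\pm$ according to the parity of $\tau_A$. From \eqref{eq:rauch} and \eqref{eq:period} we find, on $\cR_E$,
\begin{align*}
\cD_1={}&\frac C2S(z_1)+\sum_AQ_A(z_1)\partial_A,\\
\cD_2={}&\frac{C^2}4S(z_1)S(z_2)+\frac C2B(z_1,z_2)^2+\sum_{A,A'}Q_A(z_1)Q_{A'}(z_2)\partial_A\partial_{A'}\\
&+\frac C2\sum_A\big(S(z_1)Q_A(z_2)+S(z_2)Q_A(z_1)\big)\partial_A\\
&+\sum_AB_A(z_1,z_2)\big(\phi_A(z_1)\psi_A(z_2)+\phi_A(z_2)\psi_A(z_1)\big)\partial_A.
\end{align*}

Following \cite{HT}, an \emph{order $n$ Virasoro graph} is a directed graph on the vertices $z_1,\ldots,z_n$ in which every indegree and outdegree is at most one. Equivalently, it is a partial permutation. Its components are cycles, including loops, and directed paths, including single vertices. The paths are called \emph{necklaces}.

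To a cycle $x_1\to\cdots\to x_m\to x_1$ we assign the weight
\begin{equation}
\frac C2B(x_1,x_2)B(x_2,x_3)\cdots B(x_m,x_1),
\label{eq:cycle}
\end{equation}
which is read as $\frac C2S(x_1)$ when $m=1$. To a necklace $x_1\to\cdots\to x_m$ we assign the weight
\begin{equation}
\sum_A\phi_A(x_1)B_A(x_1,x_2)\cdots B_A(x_{m-1},x_m)\psi_A(x_m)\,\partial_A.
\label{eq:necklace}
\end{equation}
Each vertex occurs in two factors of equal parity, so the choice of lifts does not matter. The weight $W(\cG)$ of a graph is the product of the weights of its components, with all derivatives placed to the right of all coefficients. The seven terms of $\cD_2$ are the weights of the seven graphs of order two. In general we have:

\begin{thm}
\label{thm:main}
On $\cR_E$ we have $\cD_n=\sum_\cG W(\cG)$, summed over all order $n$ Virasoro graphs. Hence, for any horizontal family of conformal blocks near any framed surface, and any $v\in M$ of type $E$,
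\begin{equation*}
G_n(v;z_1,\ldots,z_n)=\sum_\cG W(\cG)\,\Theta(v).
\end{equation*}
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\cG'$ be a graph on $z_2,\ldots,z_n$ and let $F\in\cR_E$. Apply $\nabla(z_1)+\frac C2S(z_1)$ to $W(\cG')F$ using the Leibniz rule. By \eqref{eq:rauch} and \eqref{eq:period}, every resulting term is $W(\cG)F$ for an order $n$ graph $\cG$, as follows.
\begin{enumerate}[{Type} I.]
\item $\nabla(z_1)$ acts on the derivative of $F$, where it equals $\sum_AQ_A(z_1)\partial_A$. This adds $z_1$ as an isolated vertex.
\item $\nabla(z_1)$ acts on the factor $\phi_A$ or $\psi_A$ of a necklace. This attaches $z_1$ at its beginning or its end respectively.
\item Multiplication by $\frac C2S(z_1)$ adds a loop at $z_1$.
\item $\nabla(z_1)$ acts on a factor $S(z_k)$. This replaces the loop at $z_k$ by the 2-cycle on $z_1,z_k$.
\item $\nabla(z_1)$ acts on the factor of an edge $z_j\to z_k$ with $j\ne k$. This replaces the edge by $z_j\to z_1\to z_k$.
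\end{enumerate}
Conversely, the position of $z_1$ in an order $n$ graph $\cG$ determines the type and the factor acted on. It also determines $\cG'$: delete $z_1$, and join its predecessor to its successor if both exist and differ from $z_1$. Thus every $\cG$ occurs exactly once. The second statement follows from Proposition~\ref{prop:rec}.
\end{proof}

\begin{remark}
Let $X=\CC/(2\pi i\mathbb Z+\mathbb Z\log q)$. In the notation of \cite{HT}, $B(x,y)=P_2(x-y)$ and $S=E_2$, where $P_2=\wp+E_2=-P_1'$. Take $\phi_A=dz$ throughout. The three kinds of functional in Proposition~\ref{prop:period} give the periods $\log q$, $\lambda_i=p_i'(0)$ and $y_i-y_1$. For primary insertions of any weights $h_i$ we have $\Theta=\theta(y,q)\prod_i\lambda_i^{h_i}$, with $\theta$ translation invariant. The necklace weight becomes
\begin{equation*}
\prod_{j=1}^{m-1}P_2(x_j-x_{j+1})\Big(\partial_{\log q}+\sum_{i=1}^r\big(P_1(x_m-y_i)\partial_{y_i}+P_2(x_m-y_i)\partial_{\lambda_i}\big)\Big).
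\end{equation*}
At $\lambda_i=1$, the operator $\partial_{\lambda_i}^k$ acts as $h_i(h_i-1)\cdots(h_i-k+1)$. For the vacuum only $\partial_{\log q}$ survives, and we recover the genus one theorem of \cite{HT}.
\end{remark}

\subsection{Conformal blocks on a single surface}

It is a familiar principle that Virasoro conformal blocks correspond to formal functions on moduli space \cite{FS,FBZ,TV}. The graph sum makes this correspondence explicit and removes the need for a family.

\begin{thm}
\label{thm:single}
The formula
\begin{equation}
G_n=\sum_\cG W(\cG)F\,\Big|_{\fX}
\label{eq:single}
\end{equation}
defines a bijection from the formal power series $F$ in the variables $\tau_A-\tau_A(\fX)$ to the Ward systems of type $E$ on $\fX$. In particular, the generating functions of every conformal block have this form. For a block in a horizontal family, $F$ is the Taylor series of $\Theta(v)$.
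\end{thm}

\begin{proof}
We first check that \eqref{eq:single} is a Ward system. Only terms of degree at most $n$ in $F$ contribute to $G_0,\ldots,G_n$, so we may take $F$ to be a polynomial. The graph sum is symmetric and meromorphic. By Theorem~\ref{thm:main},
\begin{equation*}
G_n-\frac C2S(z_1)G_{n-1}=\nabla(z_1)\cD_{n-1}F,\qquad \cD_{n-1}F\in\cR_{E+4z_2+\cdots+4z_n}.
\end{equation*}
This gives (W1) and (W2). Now write the frame at $z_k$ as $p(t)$ in a fixed local coordinate. By (W2) and symmetry, $\cD_{n-1}F$ depends on this frame as
\begin{equation*}
p'(0)^2\,G_{n-1}(\ldots,p(0),\ldots)+\frac C{12}\{p\}\,G_{n-2}.
\end{equation*}
Its derivatives along $p(t)=z_k+t+\epsilon t^{m+1}$ for $m=-1,0,1,2$ are $\partial_{z_k}G_{n-1}$, $2G_{n-1}$, $0$ and $\frac C2G_{n-2}$. These are the coefficients of the principal part of $\nabla(z_1)\cD_{n-1}F$ at $z_k$, which proves (W3).

Conversely, let $(G_n)$ be a Ward system, and suppose that a polynomial $F$ of degree less than $n$ reproduces $G_0,\ldots,G_{n-1}$. By (W1)--(W3), the difference $G_n-\cD_nF|_\fX$ is symmetric, is regular on the diagonals, and is a quadratic differential in each variable with poles bounded by $E$. It therefore lies in $\Sym^nH^0(2K+E)$.

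A homogeneous polynomial $P$ of degree $n$ contributes nothing in orders below $n$. In order $n$ it contributes
\begin{equation*}
\sum_{A_1,\ldots,A_n}Q_{A_1}(z_1)\cdots Q_{A_n}(z_n)\,\partial_{A_1}\cdots\partial_{A_n}P.
\end{equation*}
Since the $Q_A$ are a basis of $H^0(2K+E)$, exactly one $P$ makes $F+P$ reproduce $G_n$. This proves bijectivity. The last assertion follows from Theorem~\ref{thm:main} and uniqueness.
\end{proof}

\subsection{Partial permanents}

Let $D\ge0$ be a divisor supported on the marked points and let $\{\nu_a\}$ be a basis of $H^0(K+D)$. The even periods $\tau_{ab}=\tau(\nu_a,\nu_b)\in\cR_{2D}$ form the \emph{extended period matrix} of $D$. For $D=0$ this is the usual period matrix, up to normalisation.

Introduce indeterminates $\alpha_{ab}$ for $a\le b$, and put $\alpha(x,y)=\sum_{a\le b}\alpha_{ab}\nu_a(x)\nu_b(y)$. Let $\mathbf B$ be the $n\times n$ matrix with $\mathbf B_{ii}=S(z_i)$ and $\mathbf B_{ij}=B(z_i,z_j)$ for $i\neq j$. Extending the definition in \cite{HT}, set
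\begin{equation*}
\pperm_{\alpha,\beta}\,\mathbf B=\sum_\pi\beta^{c(\pi)}\prod_{x_1\to\cdots\to x_m}\alpha(x_1,x_m)\prod_{i\in\mathrm{dom}\,\pi}\mathbf B_{i\pi(i)}.
\end{equation*}
Here $\pi$ runs over the partial permutations of $n$ symbols, $c(\pi)$ is the number of cycles of $\pi$, and the first product is over its necklaces.

\begin{thm}
\label{thm:pperm}
For any $C$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every Ward system of type $2D$ has the form $G_n=\mathcal L\big(\pperm_{\alpha,C/2}\,\mathbf B\big)$, $n\ge0$, for some linear map $\mathcal L:\CC[\alpha_{ab}]\to\CC$.
\item Some of the $\tau_{ab}$ form local coordinates on $\cT_{2D}$.
\item One of the following holds: $\deg D\ge3$; $g=0$; or $D=0$ and $X$ is not a hyperelliptic surface of genus $g\ge3$.
\end{enumerate}
In these cases $\mathcal L$ is obtained as follows. Replace $\alpha_{ab}$ by $\partial/\partial\tau_{ab}$ for the chosen coordinates and by $0$ otherwise, apply the result to the series $F$ of Theorem~\ref{thm:single}, and evaluate at $\fX$.
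\end{thm}

\begin{proof}
By \eqref{eq:period}, (ii) says that the multiplication map
\begin{equation*}
\mu:\Sym^2H^0(K+D)\longrightarrow H^0(2K+2D)
\end{equation*}
is onto. Theorem~\ref{thm:single} shows that (ii) implies (i), with the stated $\mathcal L$. If (i) holds, then $G_1-\frac C2SG_0=\sum\mathcal L(\alpha_{ab})\nu_a\nu_b$ lies in the image of $\mu$. By Theorem~\ref{thm:single} the left side can be any element of $H^0(2K+2D)$, so (ii) holds.

It remains to decide when $\mu$ is onto. For $g=0$ it always is, since either the target is zero or $\mu$ is multiplication of polynomials of bounded degree. Let $g\ge1$.

If $\deg D\ge3$, we use the theorem of Castelnuovo and Mumford \cite{M} that $\Sym^2H^0(N)\to H^0(2N)$ is onto for every divisor $N$ of degree at least $2g+1$.

If $\deg D=2$, then $H^0(K+D)=H^0(K)\oplus\CC\phi$ for some $\phi$. The image of $\mu$ lies in $H^0(2K+D)+\CC\phi^2$, of dimension at most $3g$, whereas the target has dimension $3g+1$.

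If $\deg D=1$, then $H^0(K+D)=H^0(K)$. The image lies in $H^0(2K)$, which is smaller than the target, of dimension $3g-1$.

Finally let $D=0$. Then $\mu$ is onto for $g=1$, and for non-hyperelliptic $X$ by Noether's theorem. For hyperelliptic $X$ the image has dimension $2g-1$, which equals $3g-3$ only when $g=2$.
\end{proof}

\begin{remark}
The case $D=0$ gives the formulas of \cite{HT,GT,TW2}. Its failure on hyperelliptic surfaces occurs for actual VOAs, since the vacuum blocks of the universal Virasoro VOA realise every formal series $F$ \cite[\S12.1]{TV}. On the other hand, every $v$ has type $2D$ for some $D$ of degree at least three. Thus the partial permanent formula holds for every conformal block and every state on every surface, once the period matrix is extended. For the vacuum one may take $D=3y$ at any point $y$, which adds two rows and two columns.
\end{remark}

\section{Virasoro Correlation Functions in the Schottky Parameters}
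\label{sec:schottky}

\subsection{Schottky groups}

Every compact Riemann surface can be written as $X=\Omega/\Gamma$ for a Schottky group $\Gamma$ with domain of discontinuity $\Omega$. We arrange that there are Jordan domains $\Delta_a$, $a=\pm1,\ldots,\pm g$, with disjoint closures in $\CC$, and that $\infty$ does not lie over a marked point. The group is free on $\gamma_1,\ldots,\gamma_g$, where
\begin{equation*}
\gamma_ay=w_{-a}+\frac{\rho_a}{y-w_a},\qquad\gamma_{-a}=\gamma_a^{-1},\qquad\rho_{-a}=\rho_a,
\end{equation*}
and $\gamma_a$ maps the exterior of $\overline\Delta_a$ onto $\Delta_{-a}$. The $w_{\pm a}$ and $\rho_a$ are the sewing parameters of \cite{TW1}. The $\Delta_a$ need not be discs, and $\Gamma$ is trivial for $g=0$.

The lifts $u(t)$ of a frame to $\Omega$ are permuted simply transitively by $\Gamma$. We abbreviate $u(0),u'(0)$ to $u,u'$. Fix a lift $p_i(t)=\sum_kp_{ik}t^k$ of each marked frame. Functions in $\cR_E$ then become functions of $w_{\pm a}$, $\rho_a$ and the $p_{ik}$ with $k<e_i$. On this parameter space define the rational vector field
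\begin{equation}
\delta(x)=\sum_{a=\pm1}^{\pm g}\frac{1}{x-w_a}\partial_{w_a}
+\sum_{a=1}^g\frac{\rho_a}{(x-w_a)^2}\partial_{\rho_a}
+\sum_{i=1}^r\sum_{k<e_i}\Big([t^k]\frac1{x-p_i(t)}\Big)\partial_{p_{ik}},
\label{eq:delta}
\end{equation}
where $[t^k]$ extracts a Taylor coefficient. Let $x$ be a framed point which is neither marked nor the image of $\infty$. Summing over all lifts $\zeta$ of its frame, put
\begin{equation*}
\widetilde\nabla(x)=\sum_\zeta\zeta'^2\,\delta(\zeta),\qquad\Psi(x,y)=\sum_\zeta\frac{\zeta'^2}{\zeta-y}.
\end{equation*}
Both series converge by \eqref{eq:decay}. The second is a variant of the Bers series \cite{Be}, and the next lemma parallels the treatment of that series in \cite{TW1,TW2}.

\begin{lemma}
\label{lem:lift}
We have $\widetilde\nabla(x)=\nabla(x)$ on $\cR_E$. For every lift $u$ of the $i$th marked frame, $\widetilde\nabla(x)u(t)=\Psi(x,u(t))\bmod t^{e_i}$.
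\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ put $\dot\gamma(y)=\Psi(x,\gamma y)-\gamma'(y)\Psi(x,y)$. If $(c,d)$ is the bottom row of $\gamma$ in $SL(2,\CC)$, then
\begin{equation*}
\frac{\gamma'(\zeta)^2}{\gamma'(y)(\gamma\zeta-\gamma y)}-\frac1{\zeta-y}
=\frac1{\zeta-y}\left(\Big(\frac{cy+d}{c\zeta+d}\Big)^3-1\right)
\end{equation*}
is a polynomial of degree at most two in $y$. Hence so is $\dot\gamma/\gamma'$, and $\dot\gamma$ is a tangent vector to the M\"obius group at $\gamma$. By its definition $\gamma\mapsto\dot\gamma$ obeys the chain rule, so it is the variation of $\Gamma$ induced by a variation of the generators.

Expanding $\dot\gamma_{-a}$ at $y=\infty$, where $\Psi=O(1/y)$, gives
\begin{equation*}
\dot w_a=\Psi(x,w_a),\qquad\dot\rho_a=\rho_a\,\partial_y\Psi(x,w_a).
\end{equation*}
Thus this variation is $\widetilde\nabla(x)$. Since $\widetilde\nabla(x)p_i=\Psi(x,p_i)$ by \eqref{eq:delta}, for $u=\gamma\circ p_i$ we obtain
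\begin{equation*}
\widetilde\nabla(x)u=\dot\gamma(p_i)+\gamma'(p_i)\Psi(x,p_i)=\Psi(x,u).
\end{equation*}

It follows that, modulo $\epsilon^2$, the map $y\mapsto y+\epsilon\Psi(x,y)$ conjugates $\Gamma$ to the varied group and carries the frames to the varied frames. It therefore identifies the two framed surfaces away from $x$. In the frame at $x$ it reads $s=t-\epsilon/t+\epsilon h(t)$ with $h$ holomorphic. Up to a reparametrisation of the disc, this is the gluing $t=s+\epsilon/s$ which defines $\nabla(x)$.
\end{proof}

For lifts $u,\tilde u$ of frames at different points define
\begin{equation*}
b(u,\tilde u)=\frac{u'\tilde u'}{(u-\tilde u)^2},\qquad b(u,u)=\frac16\{u\}.
\end{equation*}
Both are invariant under simultaneous M\"obius maps. Consider the derivation $d_\zeta$ which sends each series $u(t),\tilde u(t),p(t)$ to $\zeta'^2/(\zeta-u(t))$, $\zeta'^2/(\zeta-\tilde u(t))$, $\zeta'^2/(\zeta-p(t))$ respectively. Then $d_\zeta\log(u-p)=\zeta'^2/((\zeta-u)(\zeta-p))$, and direct calculation gives
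\begin{equation}
\begin{aligned}
d_\zeta u'&=\zeta'\,b(\zeta,u),&\qquad d_\zeta\frac{u'}{u-p(t)}&=b(u,\zeta)\frac{\zeta'}{\zeta-p(t)},\\
d_\zeta b(u,u)&=b(u,\zeta)^2,& d_\zeta b(u,\tilde u)&=b(u,\zeta)b(\zeta,\tilde u).
\end{aligned}
\label{eq:rational}
\end{equation}

Let $S_\Gamma(z)=b(u,u)$ for any lift $u$ of the frame at $z$. Then $S-S_\Gamma$ is a holomorphic quadratic differential, so it equals $\sum_Af_A\nabla\tau_A$ for period coordinates $\tau_A$ on $\cT_0$ and some $f_A\in\cR_0$. By \eqref{eq:rauch}, Lemma~\ref{lem:lift} and \eqref{eq:rational},
\begin{equation*}
\nabla(x)(S-S_\Gamma)(z)=B(x,z)^2-\sum_\zeta b(\zeta,u)^2,
\end{equation*}
which is symmetric in $x,z$. Since $\nabla(x)\nabla(z)\tau_A$ is also symmetric, the form $\sum f_Ad\tau_A$ is closed. Hence there is a non-vanishing $Z_H\in\cR_0$ with
\begin{equation*}
\nabla\log Z_H=\tfrac12(S-S_\Gamma).
\end{equation*}
This is the differential equation of the Heisenberg partition function \cite{TW1}. For a horizontal family and $v$ of type $E$, put
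\begin{equation*}
Z=Z_H^C\,\Theta(v),\qquad Z_n=Z_H^C\,G_n.
\end{equation*}
For the sewn families of Section~\ref{sec:corr} these are the unnormalised correlation functions. Proposition~\ref{prop:rec} and Lemma~\ref{lem:lift}, with $z_2,\ldots,z_n$ marked, give
\begin{equation}
Z_n=\Big(\widetilde\nabla(z_1)+\frac C2S_\Gamma(z_1)\Big)Z_{n-1}(z_2,\ldots,z_n).
\label{eq:Zrec}
\end{equation}

\subsection{Schottky Virasoro graphs}

We use the graphs of Section~\ref{ssec:graphs} with new weights. Assume that no $z_k$ is the image of $\infty$. To a cycle and to a necklace on $x_1,\ldots,x_m$ we assign, respectively,
\begin{gather}
\frac C2\sum_{u_2,\ldots,u_m}b(u_1,u_2)b(u_2,u_3)\cdots b(u_m,u_1),
\label{eq:Scycle}\\
\sum_{u_1,\ldots,u_m}u_1'\,b(u_1,u_2)\cdots b(u_{m-1},u_m)\,u_m'\,\delta(u_m),
\label{eq:Snecklace}
\end{gather}
where $u_j$ runs over the lifts of the frame at $x_j$. In \eqref{eq:Scycle} the lift $u_1$ is held fixed. By M\"obius invariance it does not matter which vertex or which lift is fixed. Let $W_\Gamma(\cG)$ be the product of the weights of the components, with all derivatives placed to the right of all coefficients.

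For example, in the coordinate of $\Omega$ the loops have weight zero and \eqref{eq:Snecklace} reads
\begin{equation*}
\sum_{\sigma_1,\ldots,\sigma_m\in\Gamma}\frac{\sigma_1'(x_1)^2\cdots\sigma_m'(x_m)^2}{(\sigma_1x_1-\sigma_2x_2)^2\cdots(\sigma_{m-1}x_{m-1}-\sigma_mx_m)^2}\,\delta(\sigma_mx_m).
\end{equation*}

\begin{thm}
\label{thm:schottky}
For every Schottky group, the series \eqref{eq:Scycle} and \eqref{eq:Snecklace} converge absolutely and locally uniformly. For any horizontal family and any $v\in M$ of type $E$,
\begin{equation*}
Z_n(z_1,\ldots,z_n)=\sum_\cG W_\Gamma(\cG)\,Z,
\end{equation*}
summed over all order $n$ Virasoro graphs. The same formula holds at $\fX$ for any conformal block, with $Z=Z_H^CF$ and $F$ as in Theorem~\ref{thm:single}.
\end{thm}

\begin{proof}
Convergence is Proposition~\ref{prop:conv}. It allows us to differentiate term by term and to rearrange the resulting series. We use induction on $n$ and \eqref{eq:Zrec}.

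Let $\cG'$ be a graph on $z_2,\ldots,z_n$. A term of $W_\Gamma(\cG')Z$ is a function of the parameters and of one lift of each of these $n-1$ frames. By Lemma~\ref{lem:lift} and the chain rule, $\widetilde\nabla(z_1)$ acts on this term as $\sum_\zeta d_\zeta$. Here $\zeta$ runs over the lifts of the frame at $z_1$, and $d_\zeta$ acts on the parameters as $\zeta'^2\delta(\zeta)$.

Every coefficient of $u'\delta(u)$ is a Taylor coefficient of $u'/(u-p(t))$, where $p(t)$ is either $p_i(t)\bmod t^{e_i}$ or $w_a+\rho_at\bmod t^2$. (For $a<0$ only the constant term is used.) By \eqref{eq:delta}, $d_\zeta p(t)=\zeta'^2/(\zeta-p(t))$ to the order used. Hence \eqref{eq:rational} shows that $d_\zeta$ sends the coefficients of $u'\delta(u)$ to those of $b(u,\zeta)\zeta'\delta(\zeta)$.

The five types in the proof of Theorem~\ref{thm:main} now arise in the same way. Acting on the derivative of $Z$ gives the isolated vertex $\sum_\zeta\zeta'^2\delta(\zeta)$. Acting on $u_1'$ or on $u_m'\delta(u_m)$ extends a necklace at its beginning or its end. Multiplication by $\frac C2S_\Gamma(z_1)$ gives a loop. Acting on $b(u,u)$ turns a loop into a 2-cycle, and acting on $b(u,\tilde u)$ inserts $z_1$ into an edge. The lift of $z_1$ is summed over in every case except the new loop, as \eqref{eq:Scycle} and \eqref{eq:Snecklace} require. Each order $n$ graph occurs once.

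The argument is valid for any function in $\cR_E$ in place of $\Theta(v)$. It thus proves an identity of differential operators, which may also be applied to $F$.
\end{proof}

\begin{remark}
For primary insertions, $Z$ depends on the frames through $y_i=p_{i0}$ and a factor $\prod_i\lambda_i^{h_i}$, where $\lambda_i=p_{i1}$. The last sum in \eqref{eq:delta} is then
\begin{equation*}
\sum_{i=1}^r\Big(\frac1{x-y_i}\partial_{y_i}+\frac{\lambda_i}{(x-y_i)^2}\partial_{\lambda_i}\Big).
\end{equation*}
For $g=0$, Theorem~\ref{thm:schottky} is a finite rational formula for any insertions. For the vacuum at genus zero the necklaces and loops drop out, which leaves the sum over derangements of \cite{HT}.
\end{remark}

\appendix

\section{Convergence of the Poincar\'e Series}

For $\gamma\in\Gamma\setminus\{1\}$ with bottom row $(c,d)$ in $SL(2,\CC)$, put $\kappa(\gamma)=|c|^{-2}$. Put $\kappa(1)=1$. Then $\kappa(\gamma^{-1})=\kappa(\gamma)$, and for $\gamma\neq1$
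\begin{equation}
|\gamma'(z)|=\frac{\kappa(\gamma)}{|z-\gamma^{-1}\infty|^2}.
\label{eq:deriv}
\end{equation}
Estimating the series one edge at a time would require $\sum\kappa(\gamma)<\infty$, which fails for some Schottky groups. We use an $\ell^2$ estimate instead. Let $|\gamma|$ denote reduced word length. Haagerup's inequality \cite[Lemma~1.4]{H} states that if a function $f$ on a finitely generated free group is supported on words of length $k$, then
\begin{equation}
\|f*h\|_2\le(k+1)\|f\|_2\|h\|_2\qquad\text{for all }h\in\ell^2.
\label{eq:haagerup}
\end{equation}

\begin{lemma}
\label{lem:bounded}
Convolution by $\kappa$ is a bounded operator on $\ell^2(\Gamma)$. Its norm $R$ is locally bounded as a function of the Schottky parameters.
\end{lemma}

\begin{proof}
We may assume $g\ge1$. Let $\mathcal F$ be the common exterior of the $\overline\Delta_a$. For a reduced word $\gamma$ whose rightmost letter is $\gamma_a$, let $U_\gamma$ be the image under $\gamma$ of the exterior of $\overline\Delta_a$. This bounded set contains the disjoint sets $\gamma\mathcal F$ and $U_{\gamma\gamma_j}$, $j\ne-a$.

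The pole $\gamma^{-1}\infty$ lies in $\gamma_{-a}\big(\{\infty\}\cup\bigcup_{j\ne-a}\overline\Delta_j\big)$, which is a fixed compact subset of $\Delta_a$. Integrating the square of \eqref{eq:deriv} therefore gives constants $c_1>c_2>0$, independent of $\gamma$, with
\begin{equation*}
\area(U_\gamma)\le c_1\kappa(\gamma)^2,\qquad\area(\gamma\mathcal F)\ge c_2\kappa(\gamma)^2.
\end{equation*}
These constants can be chosen locally uniformly in the parameters, by fixing $\Delta_a$ for $a>0$ and letting $\Delta_{-a}$ move with $\gamma_a$. With $A_k=\sum_{|\gamma|=k}\area(U_\gamma)$ we obtain
\begin{equation*}
0\le A_{k+1}\le A_k-c_2\sum_{|\gamma|=k}\kappa(\gamma)^2\le\Big(1-\frac{c_2}{c_1}\Big)A_k.
\end{equation*}
Hence for $k\ge1$
\begin{equation}
\sum_{|\gamma|=k}\kappa(\gamma)^2\le\frac{A_1}{c_2}\Big(1-\frac{c_2}{c_1}\Big)^{k-1}.
\label{eq:decay}
\end{equation}
Apply \eqref{eq:haagerup} to the restriction of $\kappa$ to each word length and sum over $k$. The sum converges by \eqref{eq:decay}.
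\end{proof}

\begin{proposition}
\label{prop:conv}
The series \eqref{eq:Scycle} and the coefficients of \eqref{eq:Snecklace} converge absolutely and locally uniformly in all variables, provided that $x_1,\ldots,x_m$ are distinct, unmarked and different from the image of $\infty$.
\end{proposition}

\begin{proof}
A loop has only one term. For the other components a change of frames only rescales the series, so we use the coordinate of $\Omega$ and write $u_j=\sigma_jx_j$ with $\sigma_j\in\Gamma$.

Orbits do not accumulate in $\Omega$. Hence $x_j$ is at positive distance from $\Gamma\infty$, and $\Gamma x_j$ is at positive distance from the points $w_a$, $p_{i0}$ and $x_k$, $k\neq j$. These distances are bounded below locally uniformly. By \eqref{eq:deriv} there is a locally uniform constant $c_3$ such that $|u_j'|$ and the moduli of the coefficients of $u_j'\delta(u_j)$ are at most $c_3\kappa(\sigma_j)$. By M\"obius invariance we may also arrange that
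\begin{equation*}
|b(u_j,u_k)|=\frac{|(\sigma_j^{-1}\sigma_k)'(x_k)|}{|x_j-\sigma_j^{-1}\sigma_kx_k|^2}\le c_3\,\kappa(\sigma_j^{-1}\sigma_k).
\end{equation*}

Let $\kappa^{*m}$ denote the $m$th convolution power. By Lemma~\ref{lem:bounded}, the sums of the moduli of the terms in \eqref{eq:Scycle} and \eqref{eq:Snecklace} are at most
\begin{equation*}
\frac{|C|}2c_3^m\,\kappa^{*m}(1)\le\frac{|C|}2(c_3R)^m
\quad\text{and}\quad
c_3^{m+1}\kappa^{*(m+1)}(1)\le(c_3R)^{m+1}
\end{equation*}
respectively. The partial sums are thus holomorphic, locally bounded and pointwise convergent. They converge locally uniformly by Montel's theorem.
\end{proof}

\end{document}
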